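\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}

\newcommand{\Lll}{\mathscr{L}}
\newcommand{\Ee}{\mathscr{E}}
\newcommand{\Xx}{\mathscr{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\elem}{\preccurlyeq}
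\newcommand{\sats}{\models}

\title{The exact strength of an elementary embedding\\ from $V_{\lambda+2}$ into $V_{\lambda+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunen showed that ZFC refutes the existence of a non-trivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$. Schlutzenberg showed that such an embedding is consistent with ZF if Woodin's axiom $I_0$ is consistent with ZFC. He asked for a natural extension of ZFC with exactly the strength of the embedding.

We prove that $\ZFC+I_0$ is such an extension. Assume ZF, with no fragment of Choice, and let $j$ be as above, with critical sequence cofinal in $\lambda$. Inside a set-generic extension we construct a model of ZFC in which $j\rest V_{\lambda+1}$ extends to an $I_0$-embedding. It follows that Kunen's theorem has a proof in ZF if and only if ZFC refutes $I_0$.

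It also follows, in ZF alone, that an embedding of $V_{\lambda+3}$ into itself yields a transitive model of $\ZFC+I_0$.
\end{abstract}

\section{The strength of a failure of Kunen's theorem}

Kunen \cite{kunen} proved from ZFC that no rank $V_{\lambda+2}$ embeds elementarily and non-trivially into itself. Whether the Axiom of Choice is needed for this has been asked ever since. Schlutzenberg \cite{schlutzenberg} showed that it is needed, unless one of the standard large cardinal axioms is inconsistent: he built a model of ZF with such an embedding from a model of $\ZFC+I_0$. This leaves two questions, posed in \cite[\S9]{schlutzenberg}:
\begin{itemize}
\item[--] Is some natural extension of ZFC \emph{equiconsistent} with ZF plus an embedding $j:V_{\lambda+2}\to V_{\lambda+2}$?
\item[--] How strong is an embedding $j:V_{\lambda+3}\to V_{\lambda+3}$, and does any large cardinal axiom compatible with ZFC reach that far?
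\end{itemize}
The known answers to the first question add some choice to the choiceless theory. With $\lambda$-$\DC$ added, the theory is equiconsistent with $\ZFC+I_0$ \cite[Theorem 8.5]{schlutzenberg}. Goldberg \cite[\S6]{goldberg} sketches a proof that adding $\DC$ is enough. Without any such assumption, it remained possible that the embedding is strictly weaker than $\ZFC+I_0$, and that it would survive a refutation of that theory.

We answer the first question by showing that the embedding alone has the full strength of $\ZFC+I_0$. We do not answer the second. For $V_{\lambda+3}$ we obtain only a lower bound.

The main theorem and the plan of its proof are in \S\ref{sec:overview}, and \S\ref{sec:background} contains preliminaries. In \S\ref{sec:branches} we lift the embedding to a model of $\DC$. In \S\ref{sec:reflection} we prove a reflection theorem for such models, and in \S\ref{sec:main} we use it to force $\lambda$-$\DC$. The main theorem and its corollaries are deduced in \S\ref{sec:consistencies}.

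\subsection{Notation}

The background theory is ZF. For a non-trivial embedding $j$ we put $\kappa_0(j)=\crit(j)$, $\kappa_{n+1}(j)=j(\kappa_n(j))$ and $\kappa_\om(j)=\sup_n\kappa_n(j)$, and we write $\kappa_n$ when $j$ is understood. An \emph{$I_{0,\lambda}$-embedding} is an elementary $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$. The axiom $I_{0,\lambda}$ says that there is one, and $I_0$ says that $I_{0,\lambda}$ holds for some $\lambda$.

For a limit ordinal $\lambda$ and $Z\sub V_\lambda$, we code a $Z$-indexed family $\langle x_z\rangle_{z\in Z}$ of elements of $V_{\lambda+1}$ by the element $\{(z,w)\mid w\in x_z\}$ of $V_{\lambda+1}$. We use this coding without comment, also for finite tuples. $\Hull^N(Y)$ is the set of elements definable over $N$ from parameters in $Y$.

For an ordinal $\mu$, a relation $R\sub{}^{<\mu}Z\times Z$ is \emph{total} if its domain is ${}^{<\mu}Z$. The axiom $\mu$-$\DC$ says that for every such total $R$ there is $f:\mu\to Z$ with $(f\rest\nu,f(\nu))\in R$ for all $\nu<\mu$. $\DC$ is $\om$-$\DC$.

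An uncountable cardinal $\rho$ is \emph{inaccessible} if no function on an element of $V_\rho$ is cofinal in $\rho$. In that case, every subset of $V_\rho$ which is the image of an element of $V_\rho$ belongs to $V_\rho$. The critical point of an elementary embedding between ranks is inaccessible, provided the domain extends at least $\om$ levels past it.

\section{From $\ZF+j:V_{\lambda+2}\to V_{\lambda+2}$ to $\ZFC+I_0$}\label{sec:overview}

Suppose $j:V_{\gamma+2}\to V_{\gamma+2}$ is elementary and non-trivial. Then $\lambda=\kappa_\om(j)$ is at most $\gamma$ and is fixed by $j$, so $j\rest V_{\lambda+2}$ is elementary. Hence the assumption on $\lambda$ in our main theorem costs nothing.

\begin{tm}\label{tm:main}
Assume $\ZF$. Let $j:V_{\lambda+2}\to V_{\lambda+2}$ be elementary and non-trivial, with $\lambda=\kappa_\om(j)$. Then some set-generic extension of $V$ has an inner model $P$ such that $V_{\lambda+1}\sub P$ and $P\sats\ZFC+I_{0,\lambda}$. The witnessing embedding of $P$ extends $j\rest V_{\lambda+1}$.
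\end{tm}

The natural tool for restoring Choice below $\lambda$ is Woodin's iterated collapse \cite[Theorem 226]{woodin1}.\footnote{Woodin's method gives the equiconsistency of the ZF and ZFC versions of Vop\v{e}nka's Principle; see \cite{dgw}. The preprint \cite{mccallum} asserts that the method lets one assume that $V_\lambda$ is wellorderable in the presence of $j:V_{\lambda+2}\to V_{\lambda+2}$. We make no use of that assertion.} To preserve $I_0$ along with it, we need structures on $V_{\lambda+1}$ to have elementary substructures of size less than $\crit(j)$. The known way of producing these is through inverse limits of embeddings, due to Laver \cite{laver1,laver2} and developed by Cramer \cite{cramer}. But an inverse limit is built by an infinite sequence of dependent choices from $V_{\lambda+1}$. The usual way of forcing $\DC$ by a small collapse requires, in turn, the small substructures we are looking for.

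We get out of this circle in three steps.
\begin{enumerate}
\item We add branches to \emph{all} pruned trees on $V_{\lambda+1}$, by a large forcing whose effect on $V_\lambda$ we do not try to control. In the resulting symmetric model, every true statement about a new sequence is witnessed by a branch through a ground model tree. This gives $\DC$, and it lets $j$ act on the new sequences pointwise. A short counting argument shows that the action of $j$ on the new $V_\lambda$ is again in the model.
\item Under $\DC$ we reflect the theory of $L_\Theta(V_{\lambda+1})$ to some $\bar\lambda<\lambda$. Under ZFC this follows from Cramer's inverse limit reflection \cite{cramer}, which Goldberg's sketch also uses. We need only elementary equivalence, and we give a short direct proof in which the reflecting embedding is generic. The square roots and limit roots in it are taken from Laver and Cramer.
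\item We run a form of Woodin's iteration over $L(V_{\lambda+1})$ and lift the embedding. The master condition is of the kind used in \cite{hamkins,dimonte_friedman}. Schlutzenberg's theorem then turns the lifted embedding, which is only given externally, into a class of a model of $\lambda$-$\DC$.
\end{enumerate}
The main new ingredient is the first step. Forcing $\DC$ by freely adding sequences goes back to Pincus \cite{pincus}. The idea of taking the trees themselves as conditions was suggested by the pro-\'etale construction of Bhatt and Scholze \cite{bhatt_scholze}. Apart from standard material, the proof of Theorem \ref{tm:main} relies only on Fact \ref{fact:S}.

\section{Background}\label{sec:background}

We use the following special case of \cite[Definition 2.5]{schlutzenberg}.

\begin{dfn}
A triple $(\Lll,\lambda,j)$ is \emph{relevant} if $\Lll=L(V_{\lambda+1}^{\Lll})$ is an inner model of ZF, $j:\Lll\to\Lll$ is a non-trivial elementary embedding, $\lambda=\kappa_\om(j)$, and $j\rest V_\lambda^{\Lll}\in\Lll$. A relevant triple $(\Lll',\lambda,j')$, possibly in a generic extension, \emph{extends} $(\Lll,\lambda,j)$ if $j\rest V_{\lambda+1}^{\Lll}\sub j'$.
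\end{dfn}

In a relevant triple we have $j(\lambda)=\lambda$. Also $j\rest V_{\lambda+1}^{\Lll}\in\Lll$, because $j(x)=\bigcup_{\alpha<\lambda}j(x\cap V_\alpha)$ for $x\in V_{\lambda+1}^\Lll$. By \cite[Proposition 3.5]{schlutzenberg} we may replace $j$ with the ultrapower map of its derived measure, without changing $j\rest V_{\lambda+2}^\Lll$. So we may always assume that $j$ is definable from a set, both in $V$ and in its generic extensions.

\begin{fact}[Schlutzenberg]\label{fact:S}\
\begin{enumerate}
\item If $\lambda$ is a limit ordinal and $k:V_{\lambda+2}\to V_{\lambda+2}$ is elementary and non-trivial, then some $I_{0,\lambda}$-embedding extends $k\rest V_{\lambda+1}$.
\item Let $(\Lll,\lambda,j)$ be relevant and $k=j\rest V_{\lambda+2}^{\Lll}$. Then the inner model $\Lll[k]=L(V_{\lambda+1}^\Lll,k)$ has the same $V_{\lambda+2}$ as $\Lll$, and it satisfies $\ZF$ + ``some $I_{0,\lambda}$-embedding extends $k$''.
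\end{enumerate}
\end{fact}

Part 1 is shown in the proof of \cite[Theorem 8.2]{schlutzenberg}; see also \cite[Theorem 6.8]{goldberg}. Part 2 is \cite[Theorem 4.2 and Corollary 4.3]{schlutzenberg}.

The next facts are standard; see \cite[Chapter 8]{jech} for background. A poset is \emph{${<}\mu$-closed} if all descending sequences of length less than $\mu$ have lower bounds.

\begin{fact}\label{fact:DC}\
\begin{enumerate}
\item The least $\mu$ for which $\mu$-$\DC$ fails, if there is one, is a regular cardinal. If $\mu$ is infinite and $\mu$-$\DC$ holds, then $\mu^+$ is regular.
\item Suppose $\mu$ is regular and $\nu$-$\DC$ holds for all $\nu<\mu$. Then ${<}\mu$-closed forcing adds no sequences of ground model sets of length less than $\mu$, and it preserves $\nu$-$\DC$ for all $\nu<\mu$.
\item Suppose every set is the image of $\gamma\times Z$ for some ordinal $\gamma$. Then $\mu$-$\DC$ follows from its restriction to relations on $Z$.
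\item Let $\lambda$ be a limit ordinal and $\mu\leq\lambda$. Let $N$ and $P$ be inner models of $\ZF$ with $V_{\lambda+1}^P=V_{\lambda+1}^N$ and $V_{\lambda+2}^P\sub N$. Suppose $P$ satisfies the hypothesis of part 3 with $Z=V_{\lambda+1}^P$. If $N\sats\mu$-$\DC$, then $P\sats\mu$-$\DC$.
\end{enumerate}
\end{fact}

For part 3, one chooses the $Z$-coordinates and always takes the least ordinal coordinate that works. Part 4 follows from part 3, since $\mu$-sequences from $V_{\lambda+1}$ are coded in $V_{\lambda+1}$.

\begin{lem}\label{lem:hull}
Let $\lambda,\gamma$ be limit ordinals, $X=V_{\lambda+1}$ and $p\in L_\gamma(X)$. Let $A\sub X$ code the theory of $(L_\gamma(X),X,p)$ with parameters from $X$, and let $Y\elem(X,\in,A)$. Then $H=\Hull^{L_\gamma(X)}(Y\cup\{X,p\})$ is elementary in $L_\gamma(X)$, and $H\cap X=Y$.
\end{lem}
\begin{proof}
Suppose an existential statement about elements of $H$ is true in $L_\gamma(X)$. It has a witness defined by some formula from $X$, some $x\in X$ and a finite tuple of ordinals. As $Y\elem(X,\in,A)$, we can take $x\in Y$. With the lexicographically least suitable tuple of ordinals, the witness is in $H$. Likewise, an element of $X$ that is definable from $Y\cup\{X,p\}$ is definable over $(X,\in,A)$ from $Y$, so it belongs to $Y$.
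\end{proof}

The next lemma produces a relevant triple from a lifted embedding. It needs no information about which subsets of $V_\lambda$ were added.

\begin{lem}\label{lem:amenable}
Let $N$ be an inner model of $\ZF$ and $j:N\to N$ be elementary and non-trivial. Let $\lambda=\kappa_\om(j)$, and assume $j\rest\lambda\in N$. Suppose $Z\in N$ satisfies $j(Z)=Z$ and $j\rest Z\in N$. Suppose also that some surjection $F:\OR\times Z\to N$ is definable over $N$ from parameters fixed by $j$.

Let $\Lll=L(V_{\lambda+1})^N$. Then $(\Lll,\lambda,j\rest\Lll)$ is relevant. If $\mu\leq\lambda$ and $N\sats\mu$-$\DC$, then $\Lll\sats\mu$-$\DC$.
\end{lem}
\begin{proof}
The critical sequence is in $N$, so $j(\lambda)=\lambda$. For $x\in N$, let $o(x)$ be the least $\xi$ such that $x=F(\xi,z)$ for some $z\in Z$. Put
\[ O_\alpha=\{o(x)\mid x\in V_\alpha^N\}.\]
Let $\alpha<\kappa_0$. Then $j$ fixes $V_\alpha^N$ and all of its elements, so it fixes $O_\alpha$ and all of its elements. Therefore $j$ fixes the ordertype of $O_\alpha$ and every smaller ordinal, and so this ordertype is less than $\kappa_0$. Applying $j$ repeatedly, we see that $O_\alpha$ has ordertype less than $\kappa_n$ whenever $\alpha<\kappa_n$.

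Using the increasing enumerations of the sets $O_\alpha$, we obtain in $N$ a surjection $g:\lambda\times\lambda\times Z\to V_\lambda^N$. Now
\[ j(g(\alpha,\beta,z))=j(g)(j(\alpha),j(\beta),j(z)),\]
and $j(g)$, $j\rest\lambda$ and $j\rest Z$ belong to $N$. Hence $j\rest V_\lambda^N\in N$. This map is a subset of $V_\lambda^N$, so it lies in $\Lll$. The last assertion is Fact \ref{fact:DC}(4).
\end{proof}

\section{Adding branches}\label{sec:branches}

\begin{tm}\label{tm:DC}
Every relevant triple $(\Lll,\lambda,j)$ is extended, in a set-generic extension, by a relevant triple $(\Lll',\lambda,j')$ with $\Lll'\sats\DC$.
\end{tm}

Fix $(\Lll,\lambda,j)$ and let $X=V_{\lambda+1}^\Lll$. In this section, trees consist of finite sequences, and $[T]$ is the set of infinite branches of $T$. A tree is \emph{pruned} if each of its nodes has a proper extension in the tree. The \emph{kernel} of a tree $T\in\Lll$ is the union of its pruned subtrees in $\Lll$. If the kernel is empty, then repeatedly deleting terminal nodes exhausts $T$. In that case $T$ has a rank function in $\Lll$, and so has no branch in any outer model.

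Let $v\sub\om$ be finite. We identify a sequence $s$ of elements of $X^v$ with a family $\langle s_i\rangle_{i\in v}$ of sequences from $X$, and we write $s_u=\langle s_i\rangle_{i\in u}$ for $u\sub v$.

\begin{dfn}
The poset $\BS\in\Lll$ consists of the pairs $(u,T)$ such that $u\sub\om$ is finite and $T\in\Lll$ is a non-empty pruned tree on $X^u$. We put $(v,S)\leq(u,T)$ iff $u\sub v$ and $s_u\in T$ for all $s\in S$.
\end{dfn}

Let $G\sub\BS$ be $V$-generic. Given $i,l<\om$, densely many conditions mention $i$ and have a single node of length $l$. So there is a unique sequence $\langle b_i\rangle_{i<\om}$ of functions $b_i:\om\to X$ such that $b_u\in[T]$ for all $(u,T)\in G$. Let
\[ B=\{b_i\mid i<\om\},\]
and let $W=L(B)$ be the least inner model of ZF which has $B$ as an element.

\begin{lem}\label{lem:branches}\
\begin{enumerate}
\item A condition $(u,T)$ is in $G$ iff $b_u\in[T]$.
\item Let $Y\in\Lll$, let $T\in\Lll$ be a tree on $X^n\times Y$, and let $c\in B^n$. Suppose that in $V[G]$ there is $y$ with $(c,y)\in[T]$. Then for infinitely many $i$ there is $\pi:X\to Y$ in $\Lll$ with $(c,\pi\circ b_i)\in[T]$. If $Y=X$, then $\pi$ can be taken to be the identity.
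\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Suppose $b_u\in[T]$. For a condition $(v,S)$ with $u\sub v$, consider the tree $\{s\in S\mid s_u\in T\}$. If its kernel $K$ is non-empty, then $(v,K)$ extends both $(v,S)$ and $(u,T)$. So by genericity there is $(v,S)\in G$ with $u\sub v$ such that either $(v,S)\leq(u,T)$ or this kernel is empty. The second case is impossible, because $b_v$ is a branch of the tree.

Part 2: Write $c=(b_{i_0},\ldots,b_{i_{n-1}})$ and fix $m<\om$. For a condition $(v,S)$ with $i_0,\ldots,i_{n-1}\in v$, let
\[ S*T=\{(s,t)\mid s\in S\text{ and }(s_{i_0},\ldots,s_{i_{n-1}},t)\in T\}.\]
This is a tree on $X^v\times Y$. Let $D\in\Lll$ be the set of those $(v,S)$ for which one of the following holds:
\begin{enumerate}
\item[(i)] the kernel of $S*T$ is empty;
\item[(ii)] there are $i\in v\setminus m$ and $\pi:X\to Y$ in $\Lll$ such that $(s_{i_0},\ldots,s_{i_{n-1}},\pi\circ s_i)\in T$ for all $s\in S$.
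\end{enumerate}
To see that $D$ is dense, suppose $S*T$ has non-empty kernel $K$. Work in $\Lll$. By Lemma \ref{lem:hull}, for a large limit $\gamma$ there is $H\elem L_\gamma(X)$ which includes $X\cup\{K,Y\}$ and is the image of $X$. Then $K\cap H$ is a non-empty pruned tree on $X^v\times(Y\cap H)$. Fix a surjection $\pi:X\to Y\cap H$ and some $i\geq m$ outside $v$. Let $S'$ be the tree of all sequences $s$ from $X^{v\cup\{i\}}$ with $(s_v,\pi\circ s_i)\in K\cap H$. Then $(v\cup\{i\},S')$ is a condition below $(v,S)$ which satisfies (ii). When $Y=X$ we can use the identity for $\pi$, so $D$ is still dense if (ii) requires this.

Take $(v,S)\in G\cap D$. Since $(b_v,y)\in[S*T]$, clause (i) fails. Clause (ii) gives the desired $i\geq m$ and $\pi$.
\end{proof}

Apply part 2 with $Y=X$ to a tree which has a unique branch over $c$. It follows that $B$ is closed under the continuous operations that are coded in $\Lll$. In particular:
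\begin{itemize}
\item[--] each element of $B$ is $b_i$ for infinitely many $i$;
\item[--] $B$ contains all constant sequences from $X$;
\item[--] finite tuples from $B$ are coded by elements of $B$, by interleaving;
\item[--] if $b\in B$ then $j\circ b\in B$, because $j\rest X\in\Lll$.
\end{itemize}
So $X\in W$, hence $\Lll\sub W$, and there is a surjection $F:\OR\times B\to W$ which is definable over $W$ from $B$.

Let $\dot b_i$ and $\dot B$ be the canonical names. For a formula $\varphi$, $a\in\Lll$ and $n<\om$, call a condition $(m,S)$ a \emph{certificate for $\varphi,a$} if $n\leq m<\om$ and it forces over $\Lll$ that
\[ L(\dot B)\sats\varphi(\dot B,\check a,\dot b_0,\ldots,\dot b_{n-1}).\]

\begin{lem}\label{lem:truth}
Let $a\in\Lll$ and $c\in B^n$. Then $W\sats\varphi(B,a,c)$ iff there are a certificate $(m,S)$ for $\varphi,a$ and a tuple $f\in B^m\cap[S]$ whose first $n$ coordinates are $c$.
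\end{lem}
\begin{proof}
A permutation $\sigma$ of $\om$ with finite support induces an automorphism of $\BS$ in $\Lll$. This automorphism sends $\dot b_i$ to $\dot b_{\sigma(i)}$ and fixes $\dot B$.

Given $(m,S)$ and $f$, choose distinct indices $i_l$ with $f=(b_{i_0},\ldots,b_{i_{m-1}})$, and choose $\sigma$ with $\sigma(l)=i_l$ for $l<m$. By Lemma \ref{lem:branches}(1), the image of $(m,S)$ under $\sigma$ is in $G$. Hence $W\sats\varphi(B,a,c)$.

Conversely, suppose $W\sats\varphi(B,a,c)$, and choose distinct indices with $c=(b_{i_0},\ldots,b_{i_{n-1}})$. Some $(v,S)\in G$ with $i_0,\ldots,i_{n-1}\in v$ forces the statement. Renumbering $v$ so that these indices come first gives a certificate, and the same renumbering of $b_v$ gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:DC}]
We lift $j$ to $W$ and then verify $\DC$ there.

\begin{clm}
There is an elementary $\hat j:W\to W$ extending $j$, with $\hat j(B)=B$ and $\hat j(b)=j\circ b$ for all $b\in B$.
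\end{clm}
\begin{proof}
The embedding $j$ fixes $\BS$, $\dot B$ and each $\dot b_i$. So if $(m,S)$ is a certificate for $\varphi,a$, then $(m,j(S))$ is one for $\varphi,j(a)$. If $f\in B^m\cap[S]$, then composing each coordinate with $j$ gives an element of $B^m\cap[j(S)]$. By Lemma \ref{lem:truth}, applied to $\varphi$ and to its negation,
\[ W\sats\varphi(B,a,c)\iff W\sats\varphi(B,j(a),j\circ c).\]
Therefore $\hat j(F(\xi,b))=F(j(\xi),j\circ b)$ defines an elementary embedding of $W$. The displayed equivalence, for the formulas ``$F(\xi,b)=a$'', ``$F(\xi,b)=B$'' and ``$F(\xi,b)=c$'', gives the stated values of $\hat j$.
\end{proof}

\begin{clm}
$W\sats\DC$.
\end{clm}
\begin{proof}
By Fact \ref{fact:DC}(3) and the coding of finite tuples, it is enough to take a non-empty $R\sub B\times B$ in $W$ with $\rg(R)\sub\dom(R)$, and to find an infinite $R$-chain in $W$. Fix $\varphi$, an ordinal $a$ and $e\in B$ such that
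\[ (c,c')\in R\iff W\sats\varphi(B,a,e,c,c').\]
Consider sequences $\langle(m_n,S_n),f_n\rangle_{n<\om}$ with the following properties:
\begin{itemize}
\item[--] $(m_n,S_n)$ is a certificate for $\varphi,a$, and $f_n\in[S_n]$;
\item[--] the first coordinate of $f_n$ is $e$;
\item[--] the third coordinate of $f_n$ is the second coordinate of $f_{n+1}$.
\end{itemize}
There are $Y\in\Lll$ and a tree $T\in\Lll$ on $X\times Y$ such that the sequences $y$ with $(e,y)\in[T]$ are exactly the codes of such sequences. Namely, let $y(l)$ list $(m_n,S_n)$ and $f_n\rest l$ for $n\leq l$.

In $V[G]$ the sets $B$ and $X$ are countable, so every set in $\Lll$ is wellorderable. Working there, we can choose an infinite $R$-chain, and then certificates and tuples for its links as in Lemma \ref{lem:truth}. So in $V[G]$ there is $y$ with $(e,y)\in[T]$.

By Lemma \ref{lem:branches}(2), there is such a $y$ of the form $\pi\circ b_i$ with $\pi\in\Lll$. The sequence $\langle(m_n,S_n),f_n\rangle_{n<\om}$ that it codes belongs to $W$. Each coordinate of each $f_n$ is obtained from $b_i$ by a continuous operation coded in $\Lll$, so it belongs to $B$. By Lemma \ref{lem:truth}, the second coordinates of the $f_n$ form an $R$-chain.
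\end{proof}

The map $\hat j\rest B$ is in $W$, since it is defined from $j\rest X$. So Lemma \ref{lem:amenable} applies with $N=W$ and $Z=B$, and gives the required triple.
\end{proof}

\section{Reflection}\label{sec:reflection}

In this section $(\Lll,\lambda,j)$ is relevant and $\Lll\sats\DC$. We work inside $\Lll$, which we call $V$. We use only the restriction of $j$ to $V_{\lambda+1}$, and the fact that $j$ preserves each set definable from $\lambda$. Let $\Theta$ be the supremum of the ordinals which are images of $V_{\lambda+1}$. By condensation, every subset of $V_{\lambda+1}$ is in $L_\Theta(V_{\lambda+1})$.

\begin{tm}\label{tm:reflection}
There are $\bar\lambda<\lambda$ and $\bar\gamma$ such that $V_{\bar\lambda}\elem V_\lambda$ and
\[ (L_{\bar\gamma}(V_{\bar\lambda+1}),\in,V_{\bar\lambda+1})\equiv(L_\Theta(V_{\lambda+1}),\in,V_{\lambda+1}).\]
\end{tm}
\begin{proof}
Let $A_0\sub V_{\lambda+1}$ code the theory of the structure on the right, with parameters from $V_{\lambda+1}$. Let $A_{n+1}$ code the theory of $(V_{\lambda+1},\in,A_n)$ with parameters. Let $\Ee_n$ be the set of non-trivial elementary embeddings $k$ of $(V_{\lambda+1},\in,A_n)$ into itself with $\kappa_\om(k)=\lambda$.

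Then $\Ee_{n+1}\sub\Ee_n$, and $j\rest V_{\lambda+1}$ is in every $\Ee_n$. Each $k\in\Ee_n$ is determined by $k\rest V_\lambda$, and in this coding $\Ee_n$ is definable over $(V_{\lambda+1},\in,A_{n+1})$. For $k\in\Ee_0$ we have $V_{\crit(k)}\elem V_\lambda$, and $k$ moves every ordinal in $[\crit(k),\lambda)$.

\begin{clm}\label{clm:root}
Let $k\in\Ee_{n+1}$, $a,b\in V_{\lambda+1}$ and $\rho<\crit(k)$. Then there is $l\in\Ee_n$ with $l(a)=k(a)$, $b\in\rg(l)$ and $\rho<\crit(l)<\crit(k)$.
\end{clm}
\begin{proof}
The conclusion is a statement over $(V_{\lambda+1},\in,A_{n+1})$ about the parameters $a$, $k(a)$, $b$, $\rho$ and $\crit(k)$. Its image under $k$ is witnessed by $k$ itself.
\end{proof}

By Claim \ref{clm:root} and $\DC$, we can choose embeddings in $\Ee_0,\Ee_1,\Ee_2,\ldots$ respectively whose critical points $\rho_1<\rho_2<\cdots$ increase and lie below $\crit(j)$. Put $\rho_0=0$ and $\bar\lambda=\sup_i\rho_i$. Then $\bar\lambda<\lambda$, and $V_{\bar\lambda}\elem V_\lambda$ by the elementary chain theorem.

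A \emph{tower} is a sequence $\vec k=\langle k_i\rangle_{i<\om}$ from $\Ee_0$ such that $\rho_i<\crit(k_i)\leq\rho_{i+1}$ for all $i$, and such that each $\Ee_n$ contains all but finitely many $k_i$. We have just chosen a tower. A \emph{thread} for $\vec k$ is a sequence $x=\langle x_i\rangle_{i<\om}$ from $V_{\lambda+1}$ with $k_i(x_{i+1})=x_i$ for all $i$. For a thread we have $x_{i+1}\cap V_{\rho_i}=x_i\cap V_{\rho_i}$, and we define
\[ \bar x=\bigcup_{i<\om}(x_i\cap V_{\rho_i})\in V_{\bar\lambda+1}.\]
Note that $\bar x$ does not depend on the tower.

\begin{clm}\label{clm:threads}
Let $\vec k$ be a tower.
\begin{enumerate}
\item If $x$ is a thread and $x_0\in V_\lambda$, then $x_i=\bar x\in V_{\bar\lambda}$ for all large $i$.
\item For each $a\in V_{\bar\lambda+1}$ there is a thread $x$ with $\bar x=a$. If $a\in V_{\bar\lambda}$, we can take $x_0\in V_\lambda$.
\item Let $\Xx$ be a finite set of threads, and let $i$ be such that $k_m\in\Ee_1$ for all $m\geq i$. Let $b\in V_{\lambda+1}$. Then there is a tower $\vec l$ with $\vec l\rest i=\vec k\rest i$, such that every element of $\Xx$ is a thread for $\vec l$, and some thread $y$ for $\vec l$ has $y_i=b$.
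\end{enumerate}
\end{clm}
\begin{proof}
Part 1: The ranks of the $x_i$ do not increase, so they are eventually equal to some $\alpha<\lambda$. For large $i$ we then have $k_i(\alpha)=\alpha$, so $\alpha<\crit(k_i)$, and so $x_{i+1}=x_i\in V_{\bar\lambda}$.

Part 2: Put
\[ x_i=\bigcup_{m>i}(k_i\circ\cdots\circ k_{m-1})(a\cap V_{\rho_m}).\]
This is an increasing union, because $k_m$ fixes $a\cap V_{\rho_m}$. Since $k_i$ commutes with countable unions, $x$ is a thread. Each $k_m$ with $m\geq i$ fixes $V_{\rho_i}$ pointwise, so $x_i\cap V_{\rho_i}=a\cap V_{\rho_i}$. If $a\in V_{\bar\lambda}$, the union is eventually constant, and so $x_0\in V_\lambda$.

Part 3: Put $y_i=b$. Using $\DC$, choose $l_m$ and $y_{m+1}$ for $m\geq i$ as follows. Let $n\leq m$ be largest with $k_m\in\Ee_{n+1}$. By Claim \ref{clm:root}, there is $l_m\in\Ee_n$ such that
\begin{itemize}
\item[--] $l_m(x_{m+1})=k_m(x_{m+1})$ for all $x\in\Xx$,
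\item[--] $y_m\in\rg(l_m)$, and
\item[--] $\rho_m<\crit(l_m)<\crit(k_m)$.
\end{itemize}
Let $y_{m+1}=l_m^{-1}(y_m)$. The values of $n$ tend to infinity with $m$. For $m<i$, put $l_m=k_m$ and $y_m=k_m(y_{m+1})$.
\end{proof}

Now pass to a generic extension in which $V_{\lambda+1}$ is countable. We continue to write $V_{\lambda+1}$ and $V_{\bar\lambda+1}$ for the ground model sets, and all towers and threads are to be in the ground model. They are coded in $V_{\lambda+1}$, so there are only countably many of them.

We build towers $\vec k^n$ and finite sets $\Xx_0\sub\Xx_1\sub\cdots$ such that $\Xx_n$ consists of threads for $\vec k^n$. With $\Xx=\bigcup_n\Xx_n$ and $Y=\{x_0\mid x\in\Xx\}$, we arrange by bookkeeping that:
\begin{enumerate}
\item[(a)] each $a\in V_{\bar\lambda+1}$ is $\bar x$ for some $x\in\Xx$, with $x_0\in V_\lambda$ if $a\in V_{\bar\lambda}$;
\item[(b)] $Y\elem(V_{\lambda+1},\in,A_0)$.
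\end{enumerate}
A task of type (a) is met by Claim \ref{clm:threads}(2), without changing the tower. For (b), let $\vec k$ be the current tower and $x^1,\ldots,x^r$ be current threads, and suppose
\[ (V_{\lambda+1},\in,A_0)\sats\exists z\,\varphi(z,x_0^1,\ldots,x^r_0).\]
Take $i$ as in Claim \ref{clm:threads}(3). Since $k_0\circ\cdots\circ k_{i-1}$ is elementary, there is $b$ with $\varphi(b,x^1_i,\ldots,x^r_i)$. The claim gives a new tower, which keeps all current threads, and a thread $y$ with $y_i=b$. Then $\varphi(y_0,x_0^1,\ldots,x_0^r)$ holds. So we can meet the Tarski--Vaught criterion.

Any two elements $x,y$ of $\Xx$ are threads for a common tower. So $x_0=y_0$ implies $x=y$. If $x_0\in V_\lambda$, then Claim \ref{clm:threads}(1) shows that for large $i$,
\[ x_0\in y_0\iff x_i\in y_i\iff\bar x\in\bar y.\]
Together with (a), this gives $\bar y=\{\bar x\mid x\in\Xx\text{ and }x_0\in y_0\}$ for every $y\in\Xx$. Hence $x_0\mapsto\bar x$ is the transitive collapse map of $Y$. Its range includes $V_{\bar\lambda+1}$ by (a). Its range is no larger, because every thread is in the ground model.

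By (b) and Lemma \ref{lem:hull}, the hull $H$ of $Y\cup\{V_{\lambda+1}\}$ in $L_\Theta(V_{\lambda+1})$ is elementary, and $H\cap V_{\lambda+1}=Y$. By condensation, $H$ collapses to some $L_{\bar\gamma}(V_{\bar\lambda+1})$, with $V_{\lambda+1}$ going to $V_{\bar\lambda+1}$. So the two structures in the theorem are elementarily equivalent. Both are in the ground model, and elementary equivalence is absolute.
\end{proof}

\begin{dfn}
An ordinal $\delta<\lambda$ is \emph{supercompact in $V_\lambda$} if it is uncountable and the following holds. Whenever $\alpha<\delta<\eta<\lambda$ and $a\in V_\eta$, there are $\bar\eta<\delta$ and an elementary $\pi:V_{\bar\eta}\to V_\eta$ with $\alpha<\crit(\pi)$, $\pi(\crit(\pi))=\delta$ and $a\in\rg(\pi)$.
\end{dfn}

This property is first order over $V_\lambda$, and it implies inaccessibility. It holds of $\kappa_0$. Indeed, given $\alpha,\eta,a$, take $n$ with $\eta<\kappa_n$. Then $j^n\rest V_\eta$ witnesses the image under $j^n$ of the required statement. So every $\kappa_n$ is supercompact in $V_\lambda$. Since $V_{\kappa_n}\elem V_\lambda$, every $\kappa_n$ is also a limit of such cardinals.

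The reflection theorem extends this property from $V_\lambda$ to structures on $V_{\lambda+1}$.

\begin{cor}\label{cor:LS}
Let $\delta$ be supercompact in $V_\lambda$, $\alpha<\delta$ and $A\sub V_{\lambda+1}$. Then there are $\beta<\delta$, $\bar A\sub V_{\beta+1}$ and an elementary
\[ \pi:(V_{\beta+1},\in,\bar A)\to(V_{\lambda+1},\in,A)\]
with $\alpha<\crit(\pi)$ and $\pi(\crit(\pi))=\delta$.
\end{cor}
\begin{proof}
Any such $\pi$ is coded by an element of $V_{\lambda+1}$. So the corollary is expressed by one sentence over $(L_\Theta(V_{\lambda+1}),\in,V_{\lambda+1})$. It suffices to check this sentence in the structure $L_{\bar\gamma}(V_{\bar\lambda+1})$ of Theorem \ref{tm:reflection}, noting that $\bar\gamma$ is a limit ordinal.

Let $\delta$ be supercompact in $V_{\bar\lambda}$, $\alpha<\delta$ and $A\sub V_{\bar\lambda+1}$. Since $V_{\bar\lambda}\elem V_\lambda$, $\delta$ is supercompact in $V_\lambda$. Apply the definition with $\eta=\bar\lambda+\om$ and $a=(\bar\lambda,A)$, obtaining $\pi$, and let $\pi(\beta,\bar A)=(\bar\lambda,A)$. Then $\pi\rest V_{\beta+1}$ is as required. It is coded by an element of $V_{\bar\lambda+1}$, so it belongs to $L_{\bar\gamma}(V_{\bar\lambda+1})$.
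\end{proof}

\section{Forcing $\lambda$-$\DC$}\label{sec:main}

\begin{tm}\label{tm:lambdaDC}
Every relevant triple $(\Lll,\lambda,j)$ with $\Lll\sats\DC$ is extended, in a set-generic extension, by a relevant triple $(\Lll',\lambda,j')$ with $\Lll'\sats\lambda$-$\DC$.
\end{tm}

The forcing is defined in $\Lll$. Throughout the section, $V_\alpha$ means $V_\alpha^\Lll$, inaccessibility is computed in $\Lll$, and $X=V_{\lambda+1}$.

Let $\delta_0=\om$. Let $\delta_{\xi+1}$ be the least cardinal above $\delta_\xi$ which is supercompact in $V_\lambda$, and take suprema at limits. Then $\delta_{\kappa_n}=\kappa_n$ for all $n$, and $\delta_\lambda=\lambda$. Call $\rho$ a \emph{direct limit stage} if $\rho=\delta_\rho$ and $\rho$ is inaccessible. Each $\kappa_n$ is one, and $\lambda$ is not.

\begin{dfn}
We define posets $\QQ_\eta$ for $\eta\leq\lambda$ by recursion. Suppose $\QQ_\xi$ is defined and $G_\xi\sub\QQ_\xi$ is generic. In $\Lll[G_\xi]$, let $\mu_\xi$ be the least regular cardinal $\geq\delta_\xi$. Let $\CC_\xi$ be the set of partial functions $c$ on $\mu_\xi\times\delta_{\xi+1}$ of size less than $\mu_\xi$ with $c(\nu,\beta)\in V_{\beta+1}$, ordered by reverse inclusion.

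A \emph{code at $\xi$} is a set $\sigma\in V_{\delta_{\xi+1}}$ of pairs $(q,t)$ with $q\in\QQ_\xi$. We regard it as a name for $\{t\mid(q,t)\in\sigma\text{ for some }q\in G_\xi\}$. A condition in $\QQ_\eta$ is a function $p$ with $\dom(p)\sub\eta$ such that:
\begin{itemize}
\item[--] for $\xi\in\dom(p)$, $p(\xi)$ is a code at $\xi$, $p\rest\xi\in\QQ_\xi$, and $p\rest\xi\Vdash p(\xi)\in\CC_\xi$;
\item[--] for each direct limit stage $\rho\leq\eta$, $\dom(p)\cap\rho$ is bounded in $\rho$.
\end{itemize}
We read $p(\xi)$ as $\emptyset$ when $\xi\notin\dom(p)$, and we omit empty codes from the conditions we construct. We put $p\leq q$ iff $p\rest\xi\Vdash p(\xi)\supseteq q(\xi)$ for all $\xi<\eta$.
\end{dfn}

We have $\QQ_\xi\in V_{\delta_{\xi+1}}$ and $\QQ_{\xi+1}\sub V_{\delta_{\xi+1}}$, and $\QQ_\rho\sub V_\rho$ for direct limit stages $\rho$. The poset $\CC_\xi$ adds a surjection from $\mu_\xi$ onto $V_{\beta+1}$ for each $\beta<\delta_{\xi+1}$. The union of a directed family of fewer than $\mu_\xi$ of its conditions is again a condition. This uses only the regularity of $\mu_\xi$, since the domains are canonically wellordered.

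Lemma \ref{lem:iteration} will show inductively that $\mu_\xi$ exists and is at most $(\delta_\xi^+)^{\Lll[G_\xi]}$. Granting this at $\xi$, let $\rho\leq\delta_{\xi+1}$ be inaccessible with $\QQ_\xi,\delta_\xi\in V_\rho$. We record two consequences.
\begin{enumerate}
\item[(A)] There is $\theta<\rho$ such that $\mu_\xi\leq\theta$ is forced. For in $\Lll$, every ordinal which can be forced to have size at most $\delta_\xi$ is the image of a subset of $\QQ_\xi\times\delta_\xi$. Such ordinals are bounded in $\rho$, by inaccessibility.
\item[(B)] Suppose $q$ forces that $\dot c\in\CC_\xi$ and $\dom(\dot c)\sub\mu_\xi\times\rho$. Then
\[ \{(q',t)\mid q'\leq q\text{ and }q'\Vdash\check t\in\dot c\}\]
is a code in $V_\rho$, and $q$ forces it to equal $\dot c$. For each $t$ occurring here is forced by some condition to be the $\nu$th element of $\dot c$, in the lexicographic order of the domain, for some $\nu<\theta$. So the set of these $t$ is the image of a subset of $\QQ_\xi\times\theta$.
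\end{enumerate}
We call the set in (B) the \emph{canonical code} for $\dot c$ below $q$. By (B), $\QQ_{\xi+1}$ is equivalent to $\QQ_\xi*\dot\CC_\xi$. By (A), $\mu_\xi<\delta_{\xi+1}\leq\mu_\zeta$ whenever $\xi<\zeta$.

As usual, for $\xi<\eta$ the model $\Lll[G_\eta]$ is a generic extension of $\Lll[G_\xi]$ by
\[ \QQ_\eta/G_\xi=\{p\in\QQ_\eta\mid p\rest\xi\in G_\xi\}.\]
In this quotient, $p$ extends $p'$ iff $q\cup p\rest[\xi,\eta)\leq p'$ for some $q\in G_\xi$ below $p\rest\xi$.

\begin{lem}\label{lem:iteration}
Let $\eta\leq\lambda$.
\begin{enumerate}
\item For $\xi<\eta$, the quotient $\QQ_\eta/G_\xi$ is ${<}\mu_\xi$-closed in $\Lll[G_\xi]$.
\item In $\Lll[G_\eta]$, $\mu_\eta$ exists, $\mu_\eta\leq\delta_\eta^+$, and $\nu$-$\DC$ holds for all $\nu<\mu_\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\eta$.

Part 1: Let $r\in\QQ_\xi$ force that $\langle\dot p_\nu\rangle_{\nu<\chi}$ is descending in the quotient, where $\chi<\mu_\xi$. Define $p$ with $p\rest\xi=r$ by recursion on $\zeta\in[\xi,\eta)$. Let $p(\zeta)$ be the canonical code below $p\rest\zeta$ for $\bigcup_{\nu<\chi}\dot p_\nu(\zeta)$.

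We maintain that if $q\leq r$, $q\Vdash\dot p_\nu=\check p'$ and $q\leq p'\rest\xi$, then
\[ q\cup p\rest[\xi,\zeta)\leq p'\rest\zeta.\]
Thus $p\rest\zeta$ forces that every $\dot p_\nu\rest\zeta$ is in $G_\zeta$. So it forces that the $\dot p_\nu(\zeta)$ form a chain in $\CC_\zeta$ of length less than $\mu_\zeta$, whose union is therefore a condition. The displayed inequality then continues to $\zeta+1$, and it passes to limits because the order is defined coordinatewise.

It remains to check supports. The set $\dom(p)\setminus\xi$ is included in the union of the domains of the possible values of the $\dot p_\nu$. These values are indexed by a subset of $\QQ_\xi\times\chi$. So the union is bounded in each direct limit stage $\rho>\xi$. Hence $p$ is a condition, and $r$ forces it to be a lower bound.

Part 2: By Fact \ref{fact:DC}(1), it suffices to prove $\nu$-$\DC$ for all $\nu<\delta_\eta$. This is trivial for $\eta=0$. For limit $\eta$ it follows from part 1, the induction hypothesis and Fact \ref{fact:DC}(2).

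So let $\eta=\xi+1$, $\mu=\mu_\xi$ and $\delta=\delta_{\xi+1}$. In $\Lll[G_\eta]$ every ordinal below $\delta$ has size at most $\mu$, so it suffices to prove $\mu$-$\DC$. By Fact \ref{fact:DC}(3), we need only consider a total relation $R\sub{}^{<\mu}X\times X$. Let $\dot R\in\Lll$ be a name for $R$ which is forced to be total.

Take $\theta<\delta$ as in (A). A \emph{sequence name} is a partial function $\tau:\QQ_\xi\times\theta\to X$ in $\Lll$. It is coded by an element of $X$, and we interpret it as
\[ \tau^{G_\xi}=\{(\nu,\tau(q,\nu))\mid q\in G_\xi\text{ and }(q,\nu)\in\dom(\tau)\}.\]
Let $A\sub X$ code the poset $\QQ_\eta$ together with the set of triples $(p,\tau,x)$ such that
\[ p\in\QQ_\eta\quad\text{and}\quad p\Vdash(\tau^{\dot G_\xi},\check x)\in\dot R.\]
Take $\beta<\delta$ and $\pi$ as in Corollary \ref{cor:LS}, with $\bar\delta=\crit(\pi)$ so large that $\QQ_\xi,\delta_\xi,\theta\in V_{\bar\delta}$. Let $H=\rg(\pi)$.

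Then $H\in\Lll$, $\bar\delta$ is inaccessible, and $H\cap V_\delta=V_{\bar\delta}$. Every sequence name $\tau$ with values in $H$ belongs to $H$. For $\pi^{-1}\circ\tau$ is coded in $V_{\beta+1}$, and $\pi$ maps its code to that of $\tau$.

\begin{clm}
If $s\in{}^{<\mu}H\cap\Lll[G_\eta]$, then $(s,x)\in R$ for some $x\in H$.
\end{clm}
\begin{proof}
By Fact \ref{fact:DC}(2), $s\in\Lll[G_\xi]$. So $s=\tau^{G_\xi}$ for a sequence name $\tau$ with values in $H$, and $\tau\in H$. Fix $q_0\in G_\xi$ forcing that $\tau^{\dot G_\xi}\in{}^{<\mu_\xi}X$.

In $\Lll[G_\xi]$, let $\bar\CC$ be the set of $c\in\CC_\xi$ with $\dom(c)\sub\mu\times\bar\delta$. Let $D$ be the set of all values $p'(\xi)^{G_\xi}$, where $p'\in\QQ_\eta\cap V_{\bar\delta}$, $p'\rest\xi\in G_\xi$, and $(p',\tau,x)\in A$ for some $x\in H$. We show that $D$ is dense in $\bar\CC$.

Let $c\in\bar\CC$. By (B) with $\rho=\bar\delta$, there is $p\in\QQ_\eta\cap V_{\bar\delta}$ such that $p\rest\xi\in G_\xi$, $p\rest\xi\leq q_0$ and $p(\xi)^{G_\xi}=c$. Let $q\leq p\rest\xi$ in $\QQ_\xi$. As $\dot R$ is forced to be total, there are $p'\leq q\cup p\rest\{\xi\}$ and $x$ with $(p',\tau,x)\in A$. Since $q,p,\tau\in H$ and $H\elem(X,\in,A)$, we can take $p',x\in H$, and then $p'\in V_{\bar\delta}$. So the restrictions $p'\rest\xi$ of such conditions are dense below $p\rest\xi$. One of them is in $G_\xi$, and the corresponding $p'(\xi)^{G_\xi}$ is an element of $D$ extending $c$.

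The poset $\bar\CC$ is a factor of $\CC_\xi$, so the generic filter for $\CC_\xi$ meets $D$. The corresponding $p'$ is in $G_\eta$, and the corresponding $x$ proves the claim.
\end{proof}

In $\Lll[G_\eta]$ the set $H$ is wellorderable, because $V_{\beta+1}$ is. Define $f:\mu\to H$ by letting $f(\nu)$ be the least $x\in H$ with $(f\rest\nu,x)\in R$. This witnesses $\mu$-$\DC$ for $R$.
\end{proof}

Since $\lambda$ is singular, the lemma shows that $\QQ_\lambda$ forces $\lambda$-$\DC$ over $\Lll$. It remains to lift $j$. The iteration is definable from $\lambda$, so $j(\QQ_\lambda)=\QQ_\lambda$. For $p\in\QQ_\lambda$ we have
\begin{equation}\label{eq:shift}
j(p)\rest\kappa_1=p\rest\kappa_0\quad\text{and}\quad j(p)\rest\kappa_{n+1}=j(p\rest\kappa_n).
\end{equation}
The first equation holds because $p\rest\kappa_0\in V_{\kappa_0}$.

\begin{lem}\label{lem:master}
There is $m\in\QQ_\lambda$ such that whenever $r\leq m$ and $r\leq p$, we have $r\leq j(p)$.
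\end{lem}
\begin{proof}
We define $m$ by recursion, with $m\rest\kappa_1=\emptyset$. For $n\geq1$ and $\zeta\in[\kappa_n,\kappa_{n+1})$, let $m(\zeta)$ be the canonical code below $m\rest\zeta$ for
\[ c_\zeta=\bigcup\{j(p)(\zeta)^{G_\zeta}\mid p\in G_{\kappa_n}\}.\]
This uses only $j\rest V_\lambda$, so the recursion takes place in $\Lll$.

Suppose $m\rest\zeta$ has been defined and is a condition. Then for $r\in\QQ_\zeta$ and $p\in\QQ_\lambda$,
\begin{equation}\label{eq:master}
r\leq m\rest\zeta\text{ and }r\leq p\rest\zeta\ \implies\ r\leq j(p)\rest\zeta.
\end{equation}
Below $\kappa_1$ this is immediate from (\ref{eq:shift}). At a coordinate $\zeta'<\zeta$ with $\zeta'\in[\kappa_l,\kappa_{l+1})$ and $l\geq1$, the condition $r\rest\zeta'$ forces $p\rest\kappa_l\in G_{\kappa_l}$. So it forces
\[ r(\zeta')\supseteq m(\zeta')\supseteq j(p\rest\kappa_l)(\zeta')=j(p)(\zeta').\]

We now check that $m\rest\zeta$ forces $c_\zeta\in\CC_\zeta$, where $\zeta\in[\kappa_n,\kappa_{n+1})$. Let $m\rest\zeta\in G_\zeta$. By (\ref{eq:master}), $j(p)\rest\zeta\in G_\zeta$ for all $p\in G_{\kappa_n}$. As $G_{\kappa_n}$ is directed and $j$ preserves the order, the sets in the union form a directed subset of $\CC_\zeta$.

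If $\zeta\geq\sup j[\kappa_n]$, all these sets are empty, because the conditions in $\QQ_{\kappa_n}$ have bounded domain. Otherwise fix $\eta<\kappa_n$ with $\zeta<j(\eta)$. Then $j(p)(\zeta)=j(p\rest\eta)(\zeta)$, so the union can be indexed by $G_\eta$. Now $\QQ_\eta\in V_{\delta_{\eta+1}}$, so in $\Lll[G_\zeta]$ the set $G_\eta$ has size at most $\mu_\eta<\mu_\zeta$. Hence $c_\zeta\in\CC_\zeta$.

For the supports, let $\rho\in(\kappa_n,\kappa_{n+1}]$ be a direct limit stage, with $n\geq1$. Then
\[ \dom(m)\cap[\kappa_n,\rho)\sub\bigcup\{\dom(j(p))\cap\rho\mid p\in\QQ_{\kappa_n}\}.\]
Each set in this union is bounded in $\rho$, and $\QQ_{\kappa_n}\in V_\rho$. So the union is bounded in $\rho$. Thus the recursion continues through $\lambda$, and (\ref{eq:master}) with $\zeta=\lambda$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lambdaDC}]
Let $G\sub\QQ_\lambda$ be $V$-generic with $m\in G$. By Lemma \ref{lem:master}, $j[G]\sub G$. So $\hat j(\tau^G)=j(\tau)^G$ defines an elementary $\hat j:\Lll[G]\to\Lll[G]$ which extends $j$ and fixes $G$. We have seen that $\Lll[G]\sats\lambda$-$\DC$. There is a surjection from $\OR\times X$ onto $\Lll[G]$ which is definable from $X$ and $G$, and $\hat j\rest X\in\Lll$. Now apply Lemma \ref{lem:amenable} with $N=\Lll[G]$ and $Z=X$.
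\end{proof}

\section{Relative consistencies}\label{sec:consistencies}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Fact \ref{fact:S}(1), there is a relevant triple $(L(V_{\lambda+1}),\lambda,j_0)$ with $j\rest V_{\lambda+1}\sub j_0$. By Theorems \ref{tm:DC} and \ref{tm:lambdaDC}, in a set-generic extension it is extended by a relevant triple $(\Lll,\lambda,j_1)$ with $\Lll\sats\lambda$-$\DC$. Let $k=j_1\rest V_{\lambda+2}^\Lll$. By Facts \ref{fact:S}(2) and \ref{fact:DC}(4), the model $\Lll[k]$ satisfies $\ZF+\lambda$-$\DC+I_{0,\lambda}$, with a witness extending $k$.

The last step is as in \cite[Theorem 8.5]{schlutzenberg}. Work in $\Lll[k]$. For $\alpha<\kappa_0$ there is no injection of $\kappa_0$ into $V_\alpha$, so $\lambda$-$\DC$ gives $|V_\alpha|<\kappa_0$. By elementarity, $|V_\alpha|<\lambda$ for all $\alpha<\lambda$. Hence $|V_\lambda|=\lambda$, by countable choice.

Force with the functions from ordinals below $\lambda^+$ into $V_{\lambda+1}$, taking the filter generic over the ambient universe. By Fact \ref{fact:DC}(1,2), this adds no $\lambda$-sequences to $\Lll[k]$. So it changes neither $V_{\lambda+1}$ nor $L(V_{\lambda+1})$, and the $I_{0,\lambda}$-embedding survives. The forcing wellorders $V_{\lambda+1}$. Every set in the extension $P$ of $\Lll[k]$ is the image of $\gamma\times V_{\lambda+1}$ for some ordinal $\gamma$. Therefore $P\sats\ZFC$.
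\end{proof}

\begin{cor}\label{cor:equicon}
The following theories are equiconsistent, and have the same arithmetical consequences:
\begin{enumerate}
\item $\ZFC+I_0$,
\item $\ZF+I_0$,
\item $\ZF$ + ``for some $\lambda$ there is a non-trivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$''.
\end{enumerate}
In particular, $\ZF$ proves Kunen's theorem for $V_{\lambda+2}$ if and only if $\ZFC$ refutes $I_0$.
\end{cor}
\begin{proof}
Theory 1 includes theory 2. Under theory 2, restrict an $I_0$-embedding $j$ to $L(V_{\kappa_\om(j)+1})$. Fact \ref{fact:S}(2) then gives an inner model of theory 3. Under theory 3, Theorem \ref{tm:main} gives an inner model of theory 1 in a generic extension. Passing to inner models and to generic extensions does not change arithmetic.
\end{proof}

Goldberg \cite{goldberg} obtained the consistency of $\ZFC+I_0$ from an embedding of $V_{\lambda+3}$ together with $\DC$. We can now omit $\DC$.

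\begin{cor}
Assume $\ZF$, and suppose there is a non-trivial elementary $j:V_{\gamma+3}\to V_{\gamma+3}$. Then there is a countable transitive model of $\ZFC+I_0$.
\end{cor}
\begin{proof}
Let $\lambda=\kappa_\om(j)$, so that $j$ restricts to an elementary embedding of $V_{\lambda+3}$. Goldberg \cite[Corollary 6.11]{goldberg} shows in ZF that if $\lambda$ is even and there is such an embedding, then every subset of $V_{\lambda+1}$ has a sharp.

Let $\Lll=L(V_{\lambda+1})$ and $k=j\rest V_{\lambda+2}^\Lll$. Since $V_{\lambda+1}^\#$ exists, $V_{\lambda+2}^\Lll$ is the image of $V_{\lambda+1}$. So $k$ and $V_{\lambda+1}$ are coded by a single subset of $V_{\lambda+1}$, which also has a sharp. Cut $\Lll[k]$ at an indiscernible for that sharp. By Fact \ref{fact:S}, we obtain a transitive set model of theory 3 of Corollary \ref{cor:equicon}.

This model is countable in a collapse extension. So by Shoenfield absoluteness, theory 3 has a countable transitive model in $V$. Generic filters over that model exist, and we apply Theorem \ref{tm:main} to it.
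\end{proof}

\section{Questions}

\begin{enumerate}
\item Is the forcing of \S\ref{sec:branches} needed? That is, if $(\Lll,\lambda,j)$ is relevant, does some forcing in $V_\lambda^\Lll$ already make $\DC$ true over $\Lll$? A positive answer would be an analogue of Kechris's theorem \cite{kechris} that determinacy implies $\DC$ in $L(\mathbb R)$.
\item Is ZF with an embedding $j:V_{\lambda+3}\to V_{\lambda+3}$ equiconsistent with the same theory plus $\lambda$-$\DC$? Our proof of Theorem \ref{tm:reflection} uses condensation for $L(V_{\lambda+1})$ to see that the reflected structure is not generic. We have no substitute for this at higher levels.
\item Is an embedding $j:V_{\lambda+3}\to V_{\lambda+3}$ consistent with ZF relative to a large cardinal axiom compatible with ZFC? This part of Schlutzenberg's second question remains open.
\end{enumerate}

\end{document}
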